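\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LR}{L(\mathbb{R})}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\gfp}{\operatorname{gfp}}
\newcommand{\Val}{\mathit{Val}}
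\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}

\begin{document}

\title[The probabilistic $\mu$-calculus on continuous state spaces]{Game and Denotational Semantics for the Probabilistic $\mu$-Calculus on Continuous State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The game semantics and the denotational semantics of the probabilistic modal $\mu$-calculus are known to agree on systems whose probabilistic choices are discrete. We settle the question for arbitrary probability measures on a standard Borel space. In ZFC, we prove agreement on every analytic system in which the transitions available at each state are dominated by some probability measure. This covers countable nondeterminism and all systems with transition densities. The result holds for the logic extended with independent products and with countable disjunctions and conjunctions, and it yields universally measurable denotations and $\epsilon$-optimal strategies. Without domination, agreement fails if $V=L$, follows from large cardinals, and is equiconsistent with the existence of an inaccessible cardinal.
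\end{abstract}

\maketitle

\section{Introduction}

A formula of the modal $\mu$-calculus \cite{Kozen} can be read as a nested fixed point or as a parity game. The first reading supports calculation, and the second says which behaviour the formula specifies. The probabilistic modal $\mu$-calculus pL$\mu$ \cite{HK,MM97} carries both readings over to probabilistic labeled transition systems (PLTS's) \cite{Segala}, where a nondeterministic choice selects a probability distribution over next states. A formula then denotes a $[0,1]$-valued function, and its game is stochastic.

McIver and Morgan \cite{MM07} showed that the denotation is the value of the game on finite PLTS's. Mio \cite{Mio} proved this for state spaces of any size. He then added an independent product and coproduct, whose games split into parallel subgames, and proved the equivalence for countable PLTS's under Martin's Axiom at $\aleph_1$ \cite{MioProd}; his thesis \cite{MioThesis} also treats truncated sums. Gogacz, Michalewski, Mio and Skrzypczak \cite{GMMS} removed the extra axiom. All these results require every distribution to have countable support. They therefore exclude a system as simple as the one on $\mathbb{R}$ that chooses $u\in[-1,1]$ and moves from $x$ to $x+u$ plus Gaussian noise.

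With continuous distributions, even the measurability of denotations is in doubt. Fixed points are reached by transfinite iteration and quickly leave the Borel functions, and strategies must be assembled measurably from uncountably many pieces. The closest result we know is that of Maitra and Sudderth \cite{MS93}, who computed the value of Borel stochastic games with $\limsup$ payoff by transfinite iteration. Their games allow simultaneous moves, but the payoff corresponds to a single alternation of fixed points. Games for general fixed-point equations are studied in \cite{BKMP}; those games have no random moves.

In this paper we remove the restriction to countable supports. Theorem~\ref{main} proves the equivalence in ZFC on every analytic PLTS that is \emph{dominated}: for each state and label, the available distributions are absolutely continuous with respect to some common measure. No continuity or compactness is assumed, and the alternation depth is arbitrary. The logic includes products and countable lattice operations, and so expresses every continuous monotone connective. The same proof covers arbitrary discrete PLTS's, and thus contains the theorems of \cite{Mio,MioProd}.

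One would like to drop domination as well. We show that this is impossible in ZFC, and we find the exact cost (Theorem~\ref{limits} and Corollary~\ref{exact}). If $V=L$, there is a Borel PLTS on which one pL$\mu$ formula has denotation $1$ and game value $0$, and another has an undetermined game. On the other hand, the unrestricted equivalence follows from large cardinals, and its consistency strength is exactly one inaccessible cardinal. For earlier uses of additional set-theoretic axioms in minimax dynamic programming, see \cite{Yu,CF}.

Our proof does not use the unfolding method of \cite{Mio,MioProd}. A player carries a tuple of ordinals, a \emph{signature} in the sense of Streett and Emerson \cite{SE}, and pays a summable error, as in \cite{Mio}, for keeping these ordinals decreasing. Winning then follows from a safety condition whose probability is bounded by backward induction, much as in Martin's proof of Blackwell determinacy \cite{Martin}. The main new step is that, under domination, each measure sees only countably many signatures.

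Section~\ref{background} collects background material. Section~\ref{logic} defines the logic, and Section~\ref{games} the class of games. Section~\ref{semantics} gives the game semantics and states the two theorems, which are proved in Sections~\ref{proofmain} and~\ref{prooflimits}.

\section{Background definitions and notation}\label{background}

For a standard Borel space $X$, let $\D(X)$ be the standard Borel space of Borel probability measures on $X$, and let $\delta_x$ be the Dirac measure at $x$. \emph{Measurable} always means universally measurable, that is, $m$-measurable for every $m\in\D(X)$. We write $d(f)$ for the integral of $f$ against $d$. For arbitrary $f:X\to[0,1]$, the upper and lower integrals are
\[
d^*(f)=\inf\{d(g): g\ge f,\ g\text{ Borel}\},\qquad d_*(f)=1-d^*(1-f).
\]
We write $\C=2^{\N}$ and $\Seq=\N^{<\N}$. The following facts are standard; see \cite[Chapter~7]{BS} and \cite{Kechris}.
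\begin{enumerate}[(M1)]
\item Analytic sets are measurable, and compositions of measurable maps are measurable. If $f$ is bounded and measurable, so is $d\mapsto d(f)$. A sequence of measurable stochastic kernels determines a process whose law is given by iterated integration.
\item (Jankov--von Neumann.) An analytic relation $R\subseteq X\times Y$ has a measurable \emph{uniformization}: a measurable $g:\dom R\to Y$ with $(x,g(x))\in R$ for all $x\in\dom R$.
\item For Polish $X$, the distance $\|d-d'\|=\sup_{B\text{ Borel}}|d(B)-d'(B)|$ is lower semicontinuous for the weak topology. We have $|d(f)-d'(f)|\le\|d-d'\|$ for measurable $f:X\to[0,1]$. For each $\kappa$, the set $\{d:d\ll\kappa\}$ is separable for this distance.
\end{enumerate}

\begin{definition}[PLTS]
Fix a countable nonempty set of labels. An \emph{analytic} (respectively \emph{Borel}) PLTS is a standard Borel space $P$ with an analytic (respectively Borel) relation ${\tr{a}}\subseteq P\times\D(P)$ for each label $a$. It is \emph{dominated} if for all $p$ and $a$ there is $\kappa\in\D(P)$ such that $d\ll\kappa$ whenever $p\tr{a}d$.

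A \emph{discrete} PLTS, the notion used in \cite{Mio}, has an arbitrary set $P$ of states and arbitrary relations between states and countably supported distributions. For discrete PLTS's, all sets and functions count as measurable and all integrals are sums.
\end{definition}

The measure $\kappa$ need not depend measurably on $p$. Every countable set of measures is dominated, and so is every set of measures with densities relative to one $\sigma$-finite measure.

The \emph{approximants} of a monotone map $\Phi$ on $[0,1]^P$ are
\[
f^\alpha=\sup_{\beta<\alpha}\Phi(f^\beta)\qquad(\alpha\text{ an ordinal}).
\]
They increase from $f^0=0$ and satisfy $f^{\alpha+1}=\Phi(f^\alpha)$. Fix an ordinal $\lambda$ of cardinality greater than that of $[0,1]^P$. Then $f^\lambda=\lfp\Phi$. The greatest fixed point $\gfp\Phi$ is obtained dually.

For PLTS's that are not dominated we use a set-theoretic hypothesis. Here $\LR$ is the least inner model of ZF containing all reals, and standard Borel spaces are identified with Borel subsets of $\C$.
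\begin{itemize}
\item[(U)] Every relation between standard Borel spaces that belongs to $\LR$ has a measurable domain and a measurable uniformization.
\end{itemize}
In particular, (U) makes every set of reals in $\LR$ measurable. The next statement is a consequence of known results.

\begin{proposition}\label{U}
If ZFC with an inaccessible cardinal is consistent, then so is ZFC with \textup{(U)}. Moreover, \textup{(U)} holds if there is a proper class of Woodin cardinals.
\end{proposition}

\begin{proof}
Solovay \cite[Theorems~1 and~2]{Solovay} proved the following in the L\'evy collapse of an inaccessible cardinal, a model of ZFC and the Continuum Hypothesis. Every set of reals in $\LR$ is Lebesgue measurable, and every total relation in $\LR$ on the reals is uniformized almost everywhere by a Borel function. Both statements pass to every Borel probability measure, by the isomorphism theorem for its nonatomic part and countable choice for its atoms.

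So a relation $R\in\LR$ has a measurable domain, and we may enlarge $R$ outside its domain to make it total. List all measures on the first space as $(m_\alpha)_{\alpha<\omega_1}$. Choose Borel sets $B_\alpha$ with $m_\alpha(B_\alpha)=1$ and Borel maps $g_\alpha$ uniformizing $R$ on $B_\alpha$. These sets cover the space, because the Dirac measures are listed. Put $g(x)=g_\alpha(x)$ for the least $\alpha$ with $x\in B_\alpha$. Then $g$ is Borel on each $B_\alpha$, hence measurable.

With a proper class of Woodin cardinals, all sets of reals in $\LR$ are universally Baire, and the universally Baire sets are closed under Boolean operations and projections and admit universally Baire uniformizations \cite{Larson,Steel}. Universally Baire sets are measurable \cite{FMW}. This gives (U).
\end{proof}

\section{The Probabilistic Modal $\mu$-Calculus with Products}\label{logic}

Formulas are the well-founded expressions built from a countable set of variables by
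\[
F::=X\ \mid\ \pos{a}F\ \mid\ [a]F\ \mid\ \bigvee_{j\in J}F_j\ \mid\ \bigwedge_{j\in J}F_j\ \mid\ F\cdot F\ \mid\ F\odot F\ \mid\ \mu X.F\ \mid\ \nu X.F,
\]
where $\emptyset\ne J\subseteq\N$. The finite formulas form the logic pL$\mu^\odot$ of \cite{MioProd}, and those without $\cdot$ and $\odot$ form pL$\mu$.

We assume that $F$ is in \emph{normal form}: it has finitely many distinct fixed-point subformulas, these bind distinct variables, and none of these variables is free in $F$. A subformula may occur many times. Any finite formula can be normalized by renaming. List the fixed-point subformulas as
\[
\theta_1X_1.H_1,\ \dots,\ \theta_kX_k.H_k\qquad(\theta_i\in\{\mu,\nu\}),
\]
so that $i<j$ whenever $\theta_jX_j.H_j$ is a subformula of $H_i$. Then no $X_j$ with $j>i$ is free in $H_i$.

\begin{definition}
An \emph{interpretation} $\rho$ assigns a function $P\to[0,1]$ to each variable. It is measurable, or Borel, if all these functions are. The denotation $\sem{F}_\rho:P\to[0,1]$ is defined by $\sem{X}_\rho=\rho(X)$ and
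\begin{align*}
\sem{\pos{a}G}_\rho(p)&=\sup_{p\tr{a}d}d^*(\sem{G}_\rho),&
\sem{[a]G}_\rho(p)&=\inf_{p\tr{a}d}d^*(\sem{G}_\rho),\\
\sem{\mu X.G}_\rho&=\lfp\big(f\mapsto\sem{G}_{\rho[f/X]}\big),&
\sem{\nu X.G}_\rho&=\gfp\big(f\mapsto\sem{G}_{\rho[f/X]}\big),
\end{align*}
with $\sup\emptyset=0$ and $\inf\emptyset=1$. The connectives $\bigvee,\bigwedge,\cdot,\odot$ act pointwise as supremum, infimum, product, and $x\odot y=x+y-xy$.
\end{definition}

Fixed points are taken in the lattice of all functions. Upper integrals make the definition meaningful before anything is known about measurability. Lower integrals give a second denotation $\sem{F}^-_\rho$, and monotonicity gives $\sem{F}^-_\rho\le\sem{F}_\rho$.

The \emph{dual} $\bar F$ of $F$ is obtained by exchanging $\pos{a}$ with $[a]$, $\bigvee$ with $\bigwedge$, $\cdot$ with $\odot$, and $\mu$ with $\nu$. With $\bar\rho=1-\rho$, induction on $F$ gives
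\begin{equation}\label{dual}
\sem{\bar F}_{\bar\rho}=1-\sem{F}^-_\rho .
\end{equation}

\begin{remark}
Every continuous monotone $g:[0,1]^l\to[0,1]$ is definable, with constants represented by free variables. We use Valiant's amplifier \cite{Valiant}, $A(x)=(x\cdot x)\odot(x\cdot x)$. Its iterates tend to $0$ if $x<t=(\sqrt5-1)/2$, and stay at least $t$ if $x\ge t$. Given $q\in(0,1)$, choose a map $\ell$ of the form $c\cdot x$ or $c\odot x$ with $\ell(q)=t$. Then $y=\bigwedge_nA^n(\ell(x))$ is positive exactly when $x\ge q$, so the disjunction of $y,\ y\odot y,\ y\odot y\odot y,\dots$ is the indicator $1_{x\ge q}$. Finally, $g(x)=\bigvee_q\big(g(q)\cdot\bigwedge_i1_{x_i\ge q_i}\big)$, over rational $q\in[0,1)^l$. Thus our logic expresses the \L ukasiewicz $\mu$-calculus \cite{MioSimpson}. We do not claim that the resulting games for truncated sums are those of \cite{MioThesis}.
\end{remark}

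\section{Two Player Stochastic Tree Games}\label{games}

We adapt the meta-parity games of \cite{MioProd} to measurable spaces. An \emph{arena} is a standard Borel space $S$ of positions, with a measurable \emph{priority} function taking finitely many values in $\N$. It is partitioned into measurable sets of the following kinds:
\begin{enumerate}[(1)]
\item positions of Player~1 and positions of Player~2, each with a nonempty set of successors;
\item positions of Nature, where the successor is drawn from a measurable kernel;
\item \emph{product} and \emph{coproduct} positions, together called \emph{splits}, each with a left and a right successor given by measurable maps;
\item two terminal positions $\top$ and $\bot$.
\end{enumerate}
A forced move is treated as a move of Nature with a Dirac distribution.

A \emph{history} of length $n$ is a sequence $h=s_0\dots s_n$ of positions, which also records the side taken at each split. We write $h.s$ for an extension by one position. Consecutive positions need not be linked by moves, so the histories of length $n$ form a standard Borel space $\Hist_n$. A \emph{strategy} is a measurable map that chooses a successor of $s_n$ whenever $s_n$ belongs to the player.

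Strategies $\sigma$ for Player~1 and $\tau$ for Player~2 generate, from any history, a random tree of histories called the \emph{branching play}. A node at a split has two children and a terminal node has none. Every other node has one child, chosen by $\sigma$, $\tau$ or Nature. The draws of Nature at the nodes of one level are conditionally independent. Each level is a finite tuple of histories, so the law of the tree exists by (M1).

A branching play is evaluated by an \emph{inner game}. A token descends from the root, with Player~1 choosing the child at coproducts and Player~2 at products. Player~1 wins a finite path if it ends in $\top$, and an infinite path if the greatest priority seen infinitely often is even. The branching play is \emph{winning} if Player~1 has a winning strategy in the inner game.

This property depends only on the tree of kinds and priorities, and it is a regular property of that finitely labeled tree. Every regular set of infinite trees is universally measurable \cite{GMMS}. Hence the probability $E_{\sigma,\tau}(s)$ that the branching play from $s$ is winning is defined.

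\begin{definition}
The lower and upper values of the game $\G$ at $s$ are
\[
\Val_\downarrow(\G)(s)=\sup_\sigma\inf_\tau E_{\sigma,\tau}(s),\qquad
\Val_\uparrow(\G)(s)=\inf_\tau\sup_\sigma E_{\sigma,\tau}(s).
\]
The game is \emph{determined} at $s$ if they are equal.
\end{definition}

Always $\Val_\downarrow\le\Val_\uparrow$. In the discrete setting, $S$ is any set and strategies are unrestricted. Only countably many histories then have positive probability under given strategies, so the same definitions apply.

\section{Stochastic games for the logic}\label{semantics}

Fix a PLTS, a formula $F$ and a measurable interpretation $\rho$. The positions of the game $\G^F_\rho$ are $\top$, $\bot$, and the pairs $\pos{p,G}$ and $\pos{d,G}$, where $p$ is a state, $d$ a distribution and $G$ a subformula of $F$. The moves are as follows.
\begin{enumerate}[(1)]
\item At $\pos{p,\bigvee_jG_j}$ Player~1 chooses some $\pos{p,G_j}$. At $\pos{p,\bigwedge_jG_j}$ Player~2 does.
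\item At $\pos{p,\pos{a}G}$ Player~1 chooses some $\pos{d,G}$ with $p\tr{a}d$; if there is none, the play is forced to $\bot$. At $\pos{p,[a]G}$ Player~2 chooses; if there is none, the play is forced to $\top$.
\item At $\pos{d,G}$ Nature draws $q$ from $d$ and moves to $\pos{q,G}$.
\item At $\pos{p,Z}$, with $Z$ free in $F$, Nature moves to $\top$ with probability $\rho(Z)(p)$ and to $\bot$ otherwise.
\item From $\pos{p,X_i}$ and from $\pos{p,\theta_iX_i.H_i}$ the play is forced to $\pos{p,H_i}$.
\item The positions $\pos{p,G_0\cdot G_1}$ and $\pos{p,G_0\odot G_1}$ are product and coproduct positions respectively, with successors $\pos{p,G_0}$ and $\pos{p,G_1}$.
\end{enumerate}
The priority of $\pos{p,X_i}$ is $2(k-i)+1$ if $\theta_i=\mu$, and $2(k-i)+2$ if $\theta_i=\nu$. All other priorities are $0$. Since formulas are well-founded, every infinite path visits some $X_i$ infinitely often. Player~1 wins the path exactly when $\theta_i=\nu$ for the least such $i$.

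For a pL$\mu$ formula on a discrete PLTS, this is the game of \cite{Mio}, with terminal rewards replaced by coin tosses of the same expectation. We can now state the main result.

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{enumerate}[\upshape(i)]
\item the PLTS is discrete and $\rho$ is arbitrary;
\item the PLTS is analytic and dominated, and $\rho$ is measurable;
\item the PLTS is analytic, $\rho$ is Borel, and \textup{(U)} holds.
\end{enumerate}
Then for every formula $F$, the function $\sem{F}_\rho$ is measurable and equals $\sem{F}^-_\rho$, and for every state $p$,
\begin{equation}\label{equiv}
\sem{F}_\rho(p)=\Val_\downarrow(\G^F_\rho)(\pos{p,F})=\Val_\uparrow(\G^F_\rho)(\pos{p,F}).
\end{equation}
For every $\epsilon>0$, each player has one strategy that guarantees this value up to $\epsilon$ from all positions $\pos{p,F}$.
\end{theorem}

Cases (i) and (ii) use only ZFC. The second theorem shows that case (iii) needs an additional axiom, already for pL$\mu$.

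\begin{theorem}\label{limits}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Suppose that some $\bDelta^1_2$ subset of $\C$ is not measurable. Let $G=\pos{a}\mu X.[a]X$. There is a Borel PLTS with states $r$ and $r'$ such that:
\begin{itemize}
\item $\sem{\pos{a}G}(r)=\sem{\pos{a}G}^-(r)=1$, but both values of the game for $\pos{a}G$ at $r$ are $0$;
\item the game for $[a]G$ at $r'$ has lower value $0$ and upper value $1$.
\end{itemize}
\item Suppose that \eqref{equiv} holds for all Borel PLTS's, all Borel interpretations and all pL$\mu$ formulas without fixed points. Then every projective set is measurable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{exact}
Let \textup{(E)} be the statement that \eqref{equiv} holds for all analytic PLTS's, all Borel interpretations and all formulas. Then \textup{(E)} is false if $V=L$, and true if there is a proper class of Woodin cardinals. The theory $\mathrm{ZFC}+\textup{(E)}$ is equiconsistent with ZFC plus an inaccessible cardinal. The same holds if \textup{(E)} is restricted to Borel PLTS's and to pL$\mu$.
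\end{corollary}

\begin{proof}
If $V=L$, there is a nonmeasurable $\bDelta^1_2$ set \cite[Corollary~25.28]{Jech}, so Theorem~\ref{limits}(1) refutes (E). Theorem~\ref{main}(iii) and Proposition~\ref{U} give the assertion about Woodin cardinals and one direction of the equiconsistency. For the other direction, combine Theorem~\ref{limits}(2) with Shelah's theorem \cite{Shelah}: if all $\bSigma^1_3$ sets are Lebesgue measurable, then $\omega_1$ is inaccessible in $L$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first describe how Player~1 should move, without regard to measurability, and show that any measurable way of doing so is nearly optimal. We then show that such a way exists. Fix $\epsilon>0$ and put $e_n=\epsilon\,4^{-n}$.

\subsection{Signatures}

A \emph{signature} is a tuple $\xi=(\xi_1,\dots,\xi_k)$ of ordinals at most $\lambda$. It determines an interpretation $\rho_\xi$, which agrees with $\rho$ except on $X_1,\dots,X_k$. Suppose that $\rho_\xi(X_j)$ has been defined for $j<i$. Then the map
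\[
\Phi^\xi_i(f)=\sem{H_i}_{\rho_\xi[f/X_i]}
\]
is defined, and it depends only on $\xi_1,\dots,\xi_{i-1}$. Let $\rho_\xi(X_i)$ be $\gfp\Phi^\xi_i$ if $\theta_i=\nu$, and the $\xi_i$-th approximant of $\Phi^\xi_i$ if $\theta_i=\mu$.

We assign a signature $\xi(h)$ to each history $h$. The \emph{claim} $c(h)$ is then defined, according to the last position of $h$, by
\[
\pos{p,G}\mapsto\sem{G}_{\rho_{\xi(h)}}(p),\qquad
\pos{d,G}\mapsto d^*\big(\sem{G}_{\rho_{\xi(h)}}\big),\qquad
\top\mapsto1,\qquad\bot\mapsto0 .
\]

Histories of length $0$ get the signature $(\lambda,\dots,\lambda)$. Let $h$ have length $n$ and signature $\xi$. Its extensions $h.s$ keep this signature, except when $\theta_i=\mu$ and $h$ ends in $\pos{p,\mu X_i.H_i}$ or $\pos{p,X_i}$. Put $\alpha=\lambda$ in the first case and $\alpha=\xi_i$ in the second. If $f^\beta$ are the approximants of $\Phi^\xi_i$, then $c(h)=f^\alpha(p)$ in both cases.
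\begin{itemize}
\item If $\alpha=0$, we call $h$ \emph{exhausted} and leave the signature unchanged.
\item If $\alpha>0$, we obtain $\xi(h.s)$ by replacing $\xi_i$ with the least $\beta$ such that
\begin{equation}\label{update}
\Phi^\xi_i(f^\beta)(p)>f^\alpha(p)-e_n/2 .
\end{equation}
By the definition of $f^\alpha$, this $\beta$ exists and $\beta<\alpha$.
\end{itemize}
A history is \emph{bad} if it is exhausted or ends in $\bot$. Bad histories have claim $0$.

A move from a history $h$ of length $n$ to $h.s$ is \emph{good} if $c(h.s)\ge c(h)-e_n/2$. A strategy for Player~1 is \emph{good} if all its moves are.

\begin{lemma}\label{local}
Player~1 has a good move at each of her histories. All moves of Player~2 are good. So are the forced moves in rules \textup{(2)} and \textup{(5)}.
\end{lemma}

\begin{proof}
At a history of Player~1 the claim is the supremum of the claims of the successors, and at a history of Player~2 it is their infimum. A forced move in rule (2) preserves the claim. In rule (5) with $\theta_i=\nu$, the claim is $(\gfp\Phi_i^\xi)(p)$ both before and after the move. If $\theta_i=\mu$ and $h$ is not exhausted, the new claim is $\Phi^\xi_i(f^\beta)(p)$, so \eqref{update} applies. If $h$ is exhausted, then $c(h)=0$.
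\end{proof}

\begin{lemma}\label{paths}
Player~1 wins every infinite path from $\pos{p,F}$ that has no exhausted prefix.
\end{lemma}

\begin{proof}
Let $i$ be least such that $X_i$ is visited infinitely often. After a visit to the binder $\theta_iX_i.H_i$, the current formula is $H_i$, which does not contain that binder as a subformula. The binder can reappear only through a move from some $X_j$ to a body $H_j$ that contains it, and then $j<i$. So the binder is visited only finitely often. From then on, $\xi_i$ can change only at visits to $X_i$. If $\theta_i=\mu$, it strictly decreases at each of these visits, which is impossible. Hence $\theta_i=\nu$.
\end{proof}

\subsection{Good strategies are nearly optimal}

\begin{proposition}\label{safety}
Suppose that the set of bad histories is measurable and that $\sigma$ is a good strategy. Then $E_{\sigma,\tau}(\pos{p,F})\ge\sem{F}_\rho(p)-\epsilon$ for all $\tau$ and $p$.
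\end{proposition}

\begin{proof}
Fix $\tau$ and $N\in\N$. We define which nodes of length at most $N$ in a branching play are \emph{$N$-safe}, by downward recursion.
\begin{itemize}
\item A bad node is not $N$-safe.
\item A node that is not bad is $N$-safe if it has length $N$ or ends in $\top$.
\item Any other node is $N$-safe when all its children are, except that at a coproduct one $N$-safe child suffices.
\end{itemize}
For $h$ of length $n\le N$, let $u(h)$ be the probability that $h$ is $N$-safe in the branching play generated from $h$. The function $u$ is measurable by (M1). We show by downward induction on $n$ that
\begin{equation}\label{invariant}
u(h)\ge c(h)-e_n .
\end{equation}
If $h$ is bad, then $c(h)=0$. If $h$ is not bad and has length $N$ or ends in $\top$, then $u(h)=1$. Four cases remain.

\emph{A player moves, or the move is forced by rule \textup{(2)} or \textup{(5)}.} The move is good, by hypothesis or by Lemma~\ref{local}. So
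\[
u(h)=u(h.s)\ge c(h)-e_n/2-e_{n+1}\ge c(h)-e_n .
\]

\emph{The history ends in $\pos{d,G}$.} By induction, $q\mapsto u(h.\pos{q,G})+e_{n+1}$ is a measurable majorant of $\sem{G}_{\rho_{\xi(h)}}$. Integrating against $d$ gives $u(h)+e_{n+1}\ge c(h)$.

\emph{The history ends in $\pos{q,Z}$, with $Z$ free in $F$.} Then $u(h)=\rho(Z)(q)=c(h)$.

\emph{The history ends in a split, with children $h_0$ and $h_1$.} Let $*$ be the corresponding operation, $\cdot$ or $\odot$. Independence gives $u(h)=u(h_0)*u(h_1)$, and by definition $c(h)=c(h_0)*c(h_1)$. The operation is monotone and $1$-Lipschitz in each argument. Hence $u(h)\ge c(h)-2e_{n+1}\ge c(h)-e_n$.

This proves \eqref{invariant}. A node of length at most $N$ that is $(N+1)$-safe is also $N$-safe, again by downward induction. Call a node \emph{safe} if it is $N$-safe for all large $N$. The claim of the root $\pos{p,F}$ is $\sem{F}_\rho(p)$. By \eqref{invariant} and continuity of measure, the root is safe with probability at least $\sem{F}_\rho(p)-\epsilon$.

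A safe coproduct node has a safe child, since it has only two children. All children of any other safe node are safe. So if the root is safe, Player~1 can keep the inner game among safe nodes, none of which is bad. The resulting path either ends in $\top$ or is won by Lemma~\ref{paths}. Thus the branching play is winning.
\end{proof}

\subsection{Dominated systems}

In this subsection the PLTS is analytic and dominated. We first extract a countable dense family of transitions, by a derivation of the kind introduced by Szlenk \cite{Szlenk}.

\begin{lemma}\label{dense}
For each label $a$ there are measurable maps $d^a_j:P\to\D(P)$, $j\in\N$, with the following property. If $p$ has an $a$-transition, then $\{d^a_j(p):j\in\N\}$ is a $\|\cdot\|$-dense subset of $\{d:p\tr{a}d\}$.
\end{lemma}

\begin{proof}
Let $R$ be the relation $\tr{a}$, which we may assume nonempty. Give $P$ a compatible Polish topology and $\D(P)$ the weak topology. Choose a continuous surjection $(\psi_1,\psi_2):\N^\N\to R$, and fix $\eta>0$. For $p\in P$, $T\subseteq\Seq$ and $s\in\Seq$, define the closed set
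\[
C(p,T,s)=\{z\in\N^\N:\ \psi_1(z)=p,\ z\text{ extends }s,\ z\text{ extends no member of }T\},
\]
and put
\[
\Gamma(p,T)=T\cup\{s:\ \psi_2(C(p,T,s))\text{ has $\|\cdot\|$-diameter at most }\eta\},
\]
where the empty set has diameter $0$. The diameter condition is coanalytic in $(p,T)$, so $\Gamma:P\times2^{\Seq}\to2^{\Seq}$ is measurable. Let $T^\alpha(p)=\bigcup_{\beta<\alpha}\Gamma(p,T^\beta(p))$. These sets increase with $\alpha$, and $T^\alpha$ is a measurable function of $p$ for countable $\alpha$. For each $p$ the sequence stabilizes at some set $T^\infty$.

We claim that $C=C(p,T^\infty,\emptyset)$ is empty. By domination and (M3), countably many closed balls of radius $\eta/2$ cover $\{d:p\tr{a}d\}$, and their preimages under $\psi_2$ are closed. If $C$ were nonempty, the Baire category theorem would give a nonempty set $C(p,T^\infty,s)$ inside one of these preimages. Then $s\in\Gamma(p,T^\infty)=T^\infty$, so that set would be empty. This proves the claim, and it follows that $T^\infty=\Seq$.

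Let $\alpha_s(p)$ be the least $\alpha$ with $s\in T^{\alpha+1}(p)$. Put
\[
T_s(p)=T^{\alpha_s(p)}(p),\qquad Q_s(p)=C(p,T_s(p),s).
\]
Each set $\psi_2(Q_s(p))$ has diameter at most $\eta$. The sets $Q_s(p)$ cover $\psi_1^{-1}(p)$: given $z$ in this fibre, take an initial segment $s$ of $z$ with $\alpha_s(p)$ least.

The map $T_s$ is measurable. Indeed, let $m\in\D(P)$. For each of the countably many $t\in\Seq$, the number $m\{p:t\in T^\alpha(p)\}$ is nondecreasing in $\alpha<\omega_1$, hence eventually constant. So there is a countable $\gamma$ with $T^\gamma=T^{\gamma+1}$ $m$-almost everywhere. Then $\alpha_s<\gamma$ $m$-almost everywhere, and $T_s$ is $m$-measurable.

Apply (M2) to the Borel relation $z\in C(p,T,s)$ between $(p,T)$ and $z$, and compose with $p\mapsto(p,T_s(p))$. We obtain a measurable choice $z_s(p)\in Q_s(p)$ on the measurable set where $Q_s(p)\neq\emptyset$. Take $\psi_2(z_s(p))$ on this set, a fixed measurable uniformization of $R$ on the rest of $\dom R$, and $\delta_p$ elsewhere. As $s$ ranges over $\Seq$ and $\eta$ over $1,\frac12,\frac13,\dots$, these maps have the required property.
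\end{proof}

As in the theory of Markov chains, call a Borel set $B\subseteq P$ \emph{absorbing} if $d(B)=1$ for every transition $p\tr{a}d$ with $p\in B$.

\begin{lemma}\label{absorbing}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item For every $m_0\in\D(P)$ there is $m\in\D(P)$ such that $m_0\ll m$ and every $m$-conull set contains an $m$-conull absorbing set.
\item If two interpretations $\rho$ and $\rho'$ agree on an absorbing set $B$, then so do $\sem{G}_\rho$ and $\sem{G}_{\rho'}$, for every $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K(p)$ be a convex combination of all the $d^a_j(p)$, with fixed positive weights. This is a measurable kernel, and by density $d\ll K(p)$ for every transition $p\tr{a}d$. Put $m=\sum_{j\ge0}2^{-j-1}m_0K^j$. Then $m_0\ll m$ and $mK\le2m$.

Let $B_0$ be a conull Borel subset of the given set. If $B_j$ is conull, then $K(p)(B_j)=1$ for $m$-almost every $p$. So we can choose a conull Borel set $B_{j+1}\subseteq B_j$ on which this equality holds. The set $\bigcap_jB_j$ is conull and absorbing.

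(2) Use induction on $G$. For the modalities, $d^*(f)$ depends only on the restriction of $f$ to $B$ when $d(B)=1$. For fixed points, the corresponding approximants agree on $B$ by transfinite induction. The other cases are pointwise.
\end{proof}

\begin{lemma}\label{measurable}
Let $G$ be a formula and $\rho$ a measurable interpretation.
\begin{enumerate}[\upshape(1)]
\item The function $\sem{G}_\rho$ is measurable.
\item All approximants $f^\alpha$ of $\Phi(f)=\sem{G}_{\rho[f/X]}$ are measurable. For each $m_0\in\D(P)$ there are a countable ordinal $\gamma$ and an $m_0$-conull Borel set on which $f^\alpha=f^\gamma$ for all $\alpha\ge\gamma$.
\end{enumerate}
The dual of \textup{(2)} holds for greatest fixed points.
\end{lemma}

\begin{proof}
We first show that if (1) holds for $G$ and all measurable interpretations, then (2) holds for $G$. In that case $\Phi$ preserves measurability, so $f^\alpha$ is measurable for $\alpha<\omega_1$. Given $m_0$, take $m$ from Lemma~\ref{absorbing}(1). The numbers $m(f^\alpha)$, for $\alpha<\omega_1$, are nondecreasing. So there is a countable $\gamma$ with $\Phi(f^\gamma)=f^\gamma$ $m$-almost everywhere. Choose an $m$-conull absorbing set $B$ on which this equality holds.

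We claim that $f^\alpha=f^\gamma$ on $B$ for every $\alpha\ge\gamma$, countable or not. Let $\alpha>\gamma$, and assume the claim for $\gamma\le\beta<\alpha$. For these $\beta$, Lemma~\ref{absorbing}(2) gives $\Phi(f^\beta)=\Phi(f^\gamma)=f^\gamma$ on $B$. Taking the supremum proves the claim. Thus every $f^\alpha$ is $m_0$-measurable. Since $m_0$ was arbitrary, (2) follows. The argument for greatest fixed points is the same with the order reversed.

Now (1) follows by induction on $G$. The fixed-point cases are given by (2) and its dual for the body of the formula. If $\sem{H}_\rho$ is measurable, Lemma~\ref{dense} and (M3) give
\begin{equation}\label{countablesup}
\sem{\pos{a}H}_\rho(p)=\sup_j\ d^a_j(p)\big(\sem{H}_\rho\big)
\end{equation}
on the analytic set of states with an $a$-transition. This is measurable by (M1), and $[a]H$ is treated likewise. The remaining connectives are countable pointwise operations.
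\end{proof}

In particular, if $\rho$ is measurable then so is every $\rho_\xi$. There are uncountably many signatures, but the next lemma shows that each measure sees only countably many.

\begin{lemma}\label{countable}
Let $\rho$ be measurable, $n\in\N$ and $m\in\D(\Hist_n)$. There are countably many disjoint $m$-measurable sets, with $m$-conull union, on each of which $\xi(h)$ is constant.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $m\in\D(\Hist_{n+1})$, and let $m'$ be its image under deletion of the last position. Apply the induction hypothesis to $m'$, and refine the pieces according to the form of the last position and its formula. Since $\xi(h.s)$ does not depend on $s$, it suffices to partition each piece, up to an $m'$-null set, into countably many $m'$-measurable sets on which $\xi(h.s)$ is constant.

Only pieces on which \eqref{update} is applied need attention. On such a piece $\xi$, $i$ and $\alpha$ are fixed, and the new ordinal is a function $\beta(p)$ of the current state. By Lemma~\ref{measurable}, the set $\{p:\beta(p)=\beta\}$ is measurable for each countable $\beta$.

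We may assume that the piece has positive measure. Let $m_0$ be the law of $p$ conditioned on it, and take $\gamma$ from Lemma~\ref{measurable}(2) for $\Phi^\xi_i$ and $m_0$. For $m_0$-almost every $p$ we have $\Phi^\xi_i(f^\gamma)(p)=f^\lambda(p)\ge f^\alpha(p)$, and therefore $\beta(p)\le\gamma$. The sets $\{\beta(p)=\beta\}$ with $\beta\le\gamma$ give the required partition.
\end{proof}

\begin{proposition}\label{exists}
If $\rho$ is measurable, then the set of bad histories is measurable and Player~1 has a good strategy.
\end{proposition}

\begin{proof}
At $\pos{p,\bigvee_jG_j}$ let $\sigma$ move to $\pos{p,G_j}$, and at $\pos{p,\pos{a}G}$ let it move to $\pos{d^a_j(p),G}$. In both cases take the least $j$ for which the move is good. Such a $j$ exists by Lemma~\ref{local} and by \eqref{countablesup} applied to $\rho_{\xi(h)}$.

For a fixed length and a fixed signature, both this choice and the property of being bad are measurable functions of the last position, by Lemma~\ref{measurable} and (M1). By Lemma~\ref{countable}, they are therefore $m$-measurable on $\Hist_n$ for every $n$ and every $m$.
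\end{proof}

\subsection{End of the proof}

In each of the three cases, $\sem{F}_\rho$ and the set of bad histories are measurable, and a good strategy exists. In case (i) there is no measurability requirement, and Lemma~\ref{local} suffices. In case (ii) this is Lemma~\ref{measurable} and Proposition~\ref{exists}.

In case (iii), a single real codes the PLTS, $F$, $\rho$ and $\epsilon$. The clauses defining denotations quantify only over states, measures and Borel functions, all of which are coded by reals, and fixed points are computed by recursion up to $\lambda$. By induction on formulas, denotations and approximants under interpretations in $\LR$ are therefore computed correctly in $\LR$. The same is then true of the recursion defining $\xi(h)$ and $c(h)$. So $\sem{F}_\rho$, the set of bad histories and the relation ``the move from $h$ to $h.s$ is good'' belong to $\LR$. By (U) the first two are measurable, and by (U) and Lemma~\ref{local} a good strategy exists.

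Proposition~\ref{safety} now gives a strategy $\sigma$ with
\[
E_{\sigma,\tau}(\pos{p,F})\ge\sem{F}_\rho(p)-\epsilon\qquad\text{for all }\tau\text{ and }p.
\]
The hypotheses also hold for $\bar F$ and $\bar\rho$. The game $\G^{\bar F}_{\bar\rho}$ is $\G^F_\rho$ with the players, the terminals and the winners of infinite paths exchanged. At most one player can win an inner game. So a good strategy in the dual game is a strategy $\tau$ for Player~2 in $\G^F_\rho$ which, by \eqref{dual}, satisfies
\[
E_{\sigma',\tau}(\pos{p,F})\le1-\sem{\bar F}_{\bar\rho}(p)+\epsilon=\sem{F}^-_\rho(p)+\epsilon\qquad\text{for all }\sigma'\text{ and }p.
\]
Since $\epsilon$ was arbitrary,
\[
\sem{F}_\rho(p)\le\Val_\downarrow(\G^F_\rho)(\pos{p,F})\le\Val_\uparrow(\G^F_\rho)(\pos{p,F})\le\sem{F}^-_\rho(p)\le\sem{F}_\rho(p).
\]
All these quantities are equal, and $\sigma$ and $\tau$ are the required strategies. \qed

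\section{Proof of Theorem \ref{limits}}\label{prooflimits}

\subsection*{Part (1)}

Let $A\subseteq\C$ be a $\bDelta^1_2$ set that is not $m_0$-measurable, for some $m_0\in\D(\C)$. Condition $m_0$ on the difference between a Borel hull and a Borel kernel of $A$. For the resulting measure $m$, both $A$ and $\C\setminus A$ have inner measure $0$.

Choose coanalytic relations $R_0,R_1\subseteq\C\times\C$ with domains $A$ and $\C\setminus A$. As in \cite[Proposition~2.4(6)]{Zoble}, merge them into
\[
R=\{(x,i^\frown y):\ i\in\{0,1\},\ (x,y)\in R_i\}.
\]
This relation is coanalytic and has domain $\C$. For every measurable $g:\C\to\C$,
\begin{equation}\label{null}
m\{x:(x,g(x))\in R\}=0 .
\end{equation}
Indeed, the set in \eqref{null} is measurable, and the first bit of $g(x)$ splits it into a measurable subset of $A$ and a measurable subset of $\C\setminus A$.

By the normal form for coanalytic sets \cite{Kechris}, there is a Borel family of trees $T_{x,y}\subseteq\Seq$ such that $(x,y)\in R$ exactly when $T_{x,y}$ is well-founded. Take as states $r$, $r'$, the points $x\in\C$, and the triples $(x,y,s)\in\C\times\C\times\Seq$. The transitions are
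\[
r\tr{a}m,\qquad r'\tr{a}\delta_x,\qquad x\tr{a}\delta_{(x,y,\emptyset)},\qquad (x,y,s)\tr{a}\delta_{(x,y,s^\frown j)},
\]
for all $x$ and $y$, and for all $s$ and $j$ with $s^\frown j\in T_{x,y}$. This PLTS is Borel.

The formula $\mu X.[a]X$ has denotation $1$ at $(x,y,\emptyset)$ if $T_{x,y}$ is well-founded, and $0$ otherwise. So $G$ has denotation $1$ at every $x\in\C$, and $\pos{a}G$ has denotation $1$ at $r$. Only Dirac integrals and the integral of a constant are involved, so the same holds for $\sem{\cdot}^-$.

In the game from $(x,y,\emptyset)$ with formula $\mu X.[a]X$, Player~1 wins against every strategy if $(x,y)\in R$, because Player~2 runs out of moves. If $(x,y)\notin R$, Player~2 wins by always choosing the least child through which $T_{x,y}$ has an infinite branch. This rule is measurable, because the existence of such a branch is an analytic condition.

In the game for $\pos{a}G$ at $r$, any strategy of Player~1 answers the random point $x$ with $g(x)$, for some measurable $g$. By \eqref{null}, the rule above holds her to probability $0$. So both values are $0$.

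In the game for $[a]G$ at $r'$, Player~2 chooses $x$. Given a strategy of Player~1, with associated map $g$, he can by \eqref{null} choose $x$ with $(x,g(x))\notin R$ and win. So the lower value is $0$. Given a strategy of Player~2, which chooses some $x$, Player~1 wins by playing a constant $y$ with $(x,y)\in R$. So the upper value is $1$. \qed

\subsection*{Part (2)}

Write $\bPi^1_0$ for the class of Borel sets, and consider the following statement.
\begin{itemize}
\item[$(A_n)$] For every $l\ge1$, every $\bPi^1_n$ relation $R\subseteq\C^l\times\C$ and every $m\in\D(\C^l)$, there is a Borel map $g$ such that $(x,g(x))\in R$ for all $x\in\dom R$ outside an $m$-null set.
\end{itemize}
If $(A_n)$ holds and the $\bPi^1_n$ sets are measurable, then so are the $\bSigma^1_{n+1}$ sets, because $\dom R$ differs from $\{x:(x,g(x))\in R\}$ by a null set. It therefore suffices to prove $(A_n)$ for all $n$. The statement $(A_0)$ follows from (M2).

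Let $n\ge1$ and assume $(A_j)$ for $j<n$. Then the $\bPi^1_n$ sets are measurable. Given $R$ and $m$, write
\[
(x,y)\in R\iff\forall z_1\exists z_2\cdots\ (x,y,z_1,\dots,z_n)\in B,
\]
with $B$ Borel and with $n$ alternating quantifiers over $\C$.

Take as states a point $r$ and all tuples over $\C$ of length between $l$ and $l+n+1$. Let $r\tr{a}m$, and let $w\tr{a}\delta_{(w,z)}$ for every tuple $w$ that is not of maximal length and every $z\in\C$. Let $\rho(Z)$ be the indicator of $B$. Put $H=[a]\pos{a}\cdots Z$, with $n$ alternating modalities, and $F=\pos{a}\pos{a}H$. Then $\sem{H}_\rho=1_R$ on $\C^{l+1}$, and hence $\sem{F}_\rho(r)=m^*(\dom R)$, the outer measure of $\dom R$.

Let $\epsilon>0$. By hypothesis, Player~1 has a strategy $\sigma$ that guarantees $m^*(\dom R)-\epsilon$. Its answer to the random tuple $x$ agrees almost everywhere with a Borel function $g(x)$. The set $D=\{x:(x,g(x))\in R\}$ is measurable.

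We construct, one move at a time, a reply to $\sigma$ that wins for almost every $x\notin D$. It maintains the invariant that, for almost every such $x$, the current tuple falsifies the remaining quantified statement. This holds after the move $g(x)$, and every later move of Player~1 preserves it. When Player~2 is to move with $j$ quantifiers remaining, the invariant says that the current tuple $w$ satisfies $\exists z\,(w,z)\in Q$, for a fixed $\bPi^1_{j-1}$ relation $Q$. The law of $w$ is already determined by $m$, $\sigma$ and his earlier moves. Applying $(A_{j-1})$ to this law gives a Borel move that preserves the invariant. At the end, the tuple lies outside $B$ for almost every $x\notin D$.

It follows that $m(D)\ge m^*(\dom R)-\epsilon$. Taking $\epsilon=1/i$ gives Borel maps $g_i$ that uniformize $R$ on Borel sets $D_i\subseteq\dom R$ with $m(\bigcup_iD_i)=m^*(\dom R)$. Then $\dom R\setminus\bigcup_iD_i$ is null, and patching the $g_i$ together proves $(A_n)$. \qed

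\section{Conclusions and future work}

The agreement between fixed points and games does not depend on probabilistic choices being discrete. In ZFC it holds on all dominated analytic systems, with products and at every alternation depth. On all analytic systems it is a set-theoretic principle with the consistency strength of an inaccessible cardinal.

We have treated only turn-based games, and the strategies constructed here remember a step counter and a tuple of ordinals. It would be interesting to extend Theorem~\ref{main} to simultaneous moves, as in \cite{MS93}, and to find out how much of this memory is needed.

\end{document}
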